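\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Steiner bundles on a polygon]{Steiner bundles on a polygon and divisors on the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

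\begin{abstract}
Huizenga found the effective cone of the Hilbert scheme of $n$ points in the plane, for about three quarters of all $n$, by proving that suitable Steiner bundles are balanced on general rational curves. We give a short proof of both results. We wind a chain of lines around the coordinate polygon in $\P^N$. Serre duality shows that the gluing of a general Steiner bundle at the vertices is general, so a single computation with permutation matrices suffices.

The original argument multiplies the rank by a large integer $k$. Ours works for every $k\geq 1$, as Huizenga expected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The birational geometry of a parameter space begins with its cone of effective divisors. We study this cone for the Hilbert scheme $\P^{2[n]}$ of $n\geq 2$ points in the complex projective plane. Let $H$ be the divisor of subschemes which meet a fixed line, and let $\Delta$ be the divisor of nonreduced subschemes. The cone $\Eff\P^{2[n]}$ lies in the plane spanned by these two classes, and one of its edges is $\Delta$. To identify the other edge, one looks for an effective divisor and a moving curve with intersection number zero.

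\subsection{Extremal divisors from vector bundles}

A vector bundle $G$ on $\P^2$ has \emph{unique interpolation for $n$ points} if the restriction $H^0(G)\to H^0(G|_\Gamma)$ is an isomorphism for general $\Gamma\in\P^{2[n]}$. The determinant of this map then cuts out an effective divisor $D_G(n)$. Our goal is a simple proof of the main theorem of \cite{H13}, in the following form.

\begin{theorem}\label{hilbThm}
Let $n=r(r+1)/2+s\geq 2$, where $0\leq s\leq r$, and let $k\geq 1$.
\begin{enumerate}
\item Suppose $s/r$ lies in the set $\Phi_2$ defined below. Then $\Eff\P^{2[n]}$ is spanned by $\Delta$ and
$$D=(r^2-r+s)H-\frac r2\Delta.$$
If $kr\geq 2$, a general bundle $E$ with resolution
$$0\to\OO_{\P^2}(r-2)^{ks}\to\OO_{\P^2}(r-1)^{k(s+r)}\to E\to 0$$
has unique interpolation for $n$ points, and $[D_E(n)]=kD$. Pencils of degree $n$ on smooth plane curves of degree $r$ give a moving curve class $\gamma$ with $\gamma\cdot D=0$.

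\item Suppose $1-\frac{s+1}{r+2}\in\Phi_2$ and $s\geq 1$. Then $\Eff\P^{2[n]}$ is spanned by $\Delta$ and
$$D'=(r^2+r+s-1)H-\frac{r+2}2\Delta.$$
A general bundle $F$ with resolution
$$0\to F\to\OO_{\P^2}(r)^{k(2r-s+3)}\to\OO_{\P^2}(r+1)^{k(r-s+1)}\to 0$$
has unique interpolation for $n$ points, and $[D_F(n)]=kD'$. Pencils of degree $n$ on smooth plane curves of degree $r+2$ give a moving curve class $\gamma'$ with $\gamma'\cdot D'=0$.
\end{enumerate}
\end{theorem}

For sufficiently large $k$ this is \cite[Theorem 1.8]{H13}. The condition $kr\geq 2$ only excludes $n=2$, $k=1$, where the cokernel $E$ is not locally free.

The cone was later computed for every $n$ by Huizenga \cite{H16}, and for moduli spaces of sheaves by Coskun, Huizenga and Woolf \cite{CHW}. Those proofs pass from a generalized Gaeta resolution of a general ideal sheaf to a Kronecker module. They then invoke the theorem, due to Schofield and Van den Bergh \cite{SVdB} among others, that a semistable module has an orthogonal one, and obtain interpolation in sufficiently divisible rank. We cover only the range of Theorem \ref{hilbThm}, but we need neither resolutions of ideal sheaves nor invariant theory.

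\subsection{Steiner bundles on rational curves}

Fix $N\geq 2$. Let $\phi_N$ be the positive root of $(N-1)x(1+x)=1$, and set
$$\rho_N(x)=\frac{1}{N-1+\frac1{1+x}},\qquad \Phi_N=\{\mu\in\Q:\mu>\phi_N\}\cup\{\rho_N^i(0):i\geq 0\}.$$
The iterates $\rho_N^i(0)$ increase to $\phi_N$. For $N=2$ they are $0,\frac12,\frac35,\frac8{13},\ldots$, and $\phi_2=(\sqrt5-1)/2$.

Given a matrix $M$ of linear forms, we write $E_M$ for the cokernel of
$$M:\OO_{\P^N}(-1)^s\to\OO_{\P^N}^{s+r}.$$
When $M$ is injective on every fiber, $E_M$ is called a \emph{Steiner bundle}. It has rank $r$ and slope $s/r$. Theorem \ref{hilbThm} rests on the next result.

\begin{theorem}\label{balancedThm}
Suppose $\mu=s/r\in\Phi_N$, and let $d$ be a positive integer with $d\mu\in\Z$. For a general matrix $M$ and a general map $f:\P^1\to\P^N$ of degree $d$,
$$f^*E_M\cong\OO_{\P^1}(d\mu)^r.$$
\end{theorem}

Applying this to the pair $(ks,kr)$ with $d=r$ gives \cite[Theorem 1.7]{H13} for every $k\geq 1$. In \cite{H13} that statement is predicted, and is proved when $k$ is large or $\mu$ is one of the $\rho_N^i(0)$. The proof there goes through an inequality for products of polynomials. It requires a sumset estimate, a descent on the slope, and a stratified dimension count in which $k$ must be large. Stability of general Steiner bundles with $\mu>\phi_N$ has since been proved without scaling the rank by Coskun, Huizenga and Smith \cite{CHS}, using rational normal scrolls.

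Our proof treats all $N$ and all slopes at once. Let $Y$ be the polygon formed by $N+1$ lines joining the coordinate points cyclically. A bundle on $Y$ consists of a bundle on each side and a gluing matrix at each vertex. We show that, up to a scalar, general gluing matrices come from some $M$. We may therefore test an open condition on any gluing we like. We choose permutation matrices, so that the pullback to a chain of $d$ lines winding around $Y$ is an explicit sum of line bundles. Smoothing the chain proves the theorem.

Several ingredients have precedents. Lemma \ref{simpleLemma} is a case of results of Kac \cite{Kac}, developed for Steiner bundles by Brambilla \cite{Brambilla}. We prove it directly, by a parameter count of the kind used by Schofield \cite{Schofield}. Restriction to a curve of genus one is a familiar tool for exceptional bundles \cite{KO}, and Hein applied it to syzygy bundles \cite[Appendix]{Brenner}. Bundles on polygons glued by permutations appear in the classification of Drozd and Greuel \cite{DG}, and evenly distributed degrees appear in the description of the stable ones; see \cite{BBDG}. For balanced bundles on chains and their smoothings, see Ran \cite{Ran} and Smith \cite{Smith}. None of these results is assumed below. The deduction of Theorem \ref{hilbThm} from Theorem \ref{balancedThm} follows \cite{H13}.

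\subsection{Structure of the paper}

Section \ref{polygonSection} describes the restriction of a general Steiner bundle to $Y$, and Section \ref{pullbackSection} proves Theorem \ref{balancedThm}. The Hilbert scheme enters in Section \ref{hilbSection}, where we record the divisor and curve classes we need. In Section \ref{interpSection} we prove both parts of Theorem \ref{hilbThm} together.

\section{Steiner bundles on a polygon}\label{polygonSection}

In this section $s/r\in\Phi_N$ is in lowest terms. Put $a=s$, $b=s+r$, and $m=N+1$. We use the hypothesis on the slope only through the inequality
\begin{equation}\label{qIneq}
q:=a^2+b^2-mab\leq 1.
\end{equation}
To check it, note that $q=r^2-(N-1)s(s+r)$ is negative when $s/r>\phi_N$. The slope $0$ has $(a,b)=(0,1)$ and $q=1$. Finally, $\rho_N$ replaces $(a,b)$ by $(b,mb-a)$, which preserves both $q$ and coprimality.

Write $M=\sum_{i=0}^N x_iM_i$, with $M_i:\C^a\to\C^b$. An \emph{endomorphism} of $M$ is a pair $(\alpha,\beta)$ of constant square matrices with $\beta M=M\alpha$.

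\begin{lemma}\label{simpleLemma}
Every endomorphism of a general $M$ is scalar.
\end{lemma}

\begin{proof}
Call a pair of subspaces $A'\subset\C^a$, $B'\subset\C^b$ \emph{invariant} if $M_iA'\subset B'$ for all $i$. Let $a',b'$ be their dimensions and $a'',b''$ their codimensions, and put
$$\delta=a'b-ab'=ab''-a''b.$$
We claim that for general $M$ every invariant pair has $\delta\leq 0$. Pairs of the given dimensions depend on $a'a''+b'b''$ parameters, and the invariance of one pair imposes $ma'b''$ independent linear conditions on $M$. If $\delta\geq 1$ then $a',b''\geq 1$, so \eqref{qIneq} and $a'\leq b$ give
$$ab\,(a'a''+b'b''-ma'b'')=q\,a'b''-\delta(aa'+bb'')\leq a'b''-aa'-bb''<0.$$
There are thus more conditions than parameters, which proves the claim.

Given an endomorphism, subtract an eigenvalue so that its kernel is nonzero. The kernel and image are invariant pairs whose values of $\delta$ add up to $0$. By the claim, the kernel has $\delta=0$. As $a$ and $b$ are coprime, the kernel is all of $(\C^a,\C^b)$.
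\end{proof}

Index the coordinate points $p_i\in\P^N$ by $i\in\Z/m\Z$, let $L_i$ be the line through $p_{i-1}$ and $p_i$, and let
$$Y=L_1\cup\cdots\cup L_m.$$
This is a connected nodal curve. The sections of $\OO_Y(1)$ are exactly the linear forms, since both are specified by arbitrary values at the vertices. The forms $d\log(x_i/x_{i-1})$ on the sides $L_i$ have opposite residues at each node, so they trivialize $\omega_Y$. For vector bundles $G,G'$ on $Y$, Serre duality therefore says that the trace of the composition is a perfect pairing
$$\Hom(G,G')\times\Ext^1(G',G)\to H^1(\OO_Y)\cong\C.$$
We write $\Pic^0Y\cong\C^*$ for the group of line bundles of degree $0$ on every side.

Let $Q$ be the \emph{balanced} bundle on $\P^1$ of rank $r$ and degree $s$, meaning that the degrees of its summands differ by at most $1$. Place a copy of $Q$ on each side of $Y$, and fix bases of its fibers over the two vertices. Each $\tau\in(\GL_r)^m$ glues these copies into a bundle $G_\tau$ on $Y$. Every bundle which restricts to $Q$ on all sides arises in this way.

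\begin{proposition}\label{gluingProp}
For general $\tau\in(\GL_r)^m$, there are a matrix $M$ of rank $s$ at every point of $Y$ and a line bundle $P\in\Pic^0Y$ such that $G_\tau\cong E_M|_Y\te P$.
\end{proposition}

\begin{proof}
On $\P^1$, the bundle $\OO(e)$ with $e\geq 0$ is the cokernel of a map $\OO(-1)^e\to\OO^{e+1}$. Hence $Q$ is the cokernel of a map $\OO(-1)^a\to\OO^b$. Since balancedness is an open condition, there is a dense open set $U$ of matrices $M$ which have rank $s$ along $Y$, have cokernel $Q$ on each side, and satisfy Lemma \ref{simpleLemma}.

We will show that the family $E_M|_Y\te P$, parameterized by the smooth variety $U\times\Pic^0Y$, has surjective Kodaira--Spencer map at every point. Its classifying morphism to the smooth stack of vector bundles on $Y$ is then smooth, so it has open image. Consequently, the $\tau$ for which $G_\tau$ occurs in the family form an open subset of $(\GL_r)^m$. This subset is nonempty by the choice of $U$, and the proposition follows.

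Twisting by a line bundle does not affect surjectivity, so we work at a point $(M,\OO_Y)$. Put $A=\OO_Y(-1)^a$, $B=\OO_Y^b$, and $G=E_M|_Y$, and let $\xi\in\Ext^1(G,A)$ be the class of
$$0\to A\xrightarrow{M}B\xrightarrow{\pi}G\to 0.$$
The tangent space to $U$ is $\Hom(A,B)$. Up to sign, a tangent vector $\dot M$ has Kodaira--Spencer class $\pi\dot M\xi\in\Ext^1(G,G)$. Indeed, local splittings of $\pi$ differ by $M\xi_{ij}$ for a cocycle $(\xi_{ij})$ representing $\xi$, and this difference becomes $-\varepsilon\dot M\xi_{ij}$ in the cokernel of $M+\varepsilon\dot M$.

Suppose $\psi\in\Hom(G,G)$ is orthogonal to the image of the Kodaira--Spencer map. Then
$$0=\tr(\psi\pi\dot M\xi)=\tr(\dot M\,\xi\psi\pi)\qquad\text{for all }\dot M\in\Hom(A,B),$$
so $\xi\psi\pi=0$ in $\Ext^1(B,A)$ by duality. This class is the obstruction to lifting $\psi\pi:B\to G$ to a map $\beta:B\to B$. A lift therefore exists. It preserves $\ker\pi$, so $\beta M=M\alpha$ for some $\alpha:A\to A$. The matrices $\alpha$ and $\beta$ are constant, and $Y$ spans $\P^N$, so they form an endomorphism of $M$. Thus $\psi=\lambda\cdot\mathrm{id}$ for some $\lambda\in\C$.

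Finally, varying $P$ gives the classes $\eta\cdot\mathrm{id}$ with $\eta\in H^1(\OO_Y)$. These pair with $\psi$ to give $r\lambda\eta$, so $\lambda=0$. By duality the Kodaira--Spencer map is surjective.
\end{proof}

\section{Balanced pullbacks}\label{pullbackSection}

Keep the notation of the previous section, and let $d$ be a positive integer with $d\mu\in\Z$, where $\mu=s/r$. Let $T=T_1\cup\cdots\cup T_d$ be a chain of smooth rational curves. Define $h:T\to Y$ by mapping $T_i$ isomorphically onto $L_i$, with the node $T_i\cap T_{i+1}$ going to $p_i$. Indices on $Y$ are read modulo $m$, so the chain may wind around many times. Recall that a line bundle on $T$ is determined by its degrees on the components.

The idea of the next proof is to deal out units of degree to the $r$ summands in rotation, $s$ units on each component, so that no summand is ever more than one unit ahead of another.

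\begin{lemma}\label{chainLemma}
There are a gluing $\tau$ and a line bundle $\Lambda$ on $T$ of total degree $-d\mu-1$ such that $H^0(h^*G_\tau\te\Lambda)=0$.
\end{lemma}

\begin{proof}
Put
$$e_{i,j}=\left\lfloor\frac{is+j}{r}\right\rfloor-\left\lfloor\frac{(i-1)s+j}{r}\right\rfloor.$$
This counts the integers in $((i-1)s,is]$ which are congruent to $-j$ modulo $r$, and it depends only on $is+j$ modulo $r$. For $1\leq i\leq m$ we can therefore write the copy of $Q$ on $L_i$ as $\bigoplus_{j\in\Z/r\Z}\OO(e_{i,j})$. For $i<m$, glue summand $j$ on $L_i$ to summand $j$ on $L_{i+1}$. At the last vertex, glue summand $j$ on $L_m$ to summand $j+ms$ on $L_1$. Since $e_{i,j+ms}=e_{i+m,j}$, the resulting bundle satisfies
$$h^*G_\tau=R_0\oplus\cdots\oplus R_{r-1},\qquad \deg R_j|_{T_i}=e_{i,j}\quad(1\leq i\leq d).$$

Let $\Lambda=R_0^{-1}(-p)$, where $p\in T_1$ is a smooth point of $T$. Its total degree is $-d\mu-1$. For $0\leq j<r$, the degree of $R_j\te\Lambda$ on $T_1\cup\cdots\cup T_i$ is
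$$\left\lfloor\frac{is+j}{r}\right\rfloor-\left\lfloor\frac{is}{r}\right\rfloor-1\in\{-1,0\},$$
and it equals $-1$ when $i=d$. So the nonzero degrees of $R_j\te\Lambda$ along the chain alternate between $-1$ and $1$, beginning and ending with $-1$. A section vanishes on the components of degree $-1$. It then vanishes on each maximal run of components of degree $0$, since such a run meets a component of degree $-1$. On a component of degree $1$ it now has two zeros, so it vanishes there as well.
\end{proof}

\begin{example}
Take $s/r=3/5$ and $d=5$. The bundles $R_0$ and $R_2$ have degrees $(0,1,0,1,1)$ and $(1,0,1,0,1)$, and $R_2\te\Lambda$ has degrees $(0,-1,1,-1,0)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{balancedThm}]
Suppose $M$ has rank $s$ along the image of $f$. Then $f^*E_M$ is a bundle of slope $d\mu$, so the conclusion is equivalent to
\begin{equation}\label{vanishing}
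H^0\bigl(f^*E_M\te\OO_{\P^1}(-d\mu-1)\bigr)=0.
\end{equation}
These conditions are open in the irreducible space of pairs $(M,f)$, so it is enough to find one pair satisfying them. By taking a block diagonal matrix with equal blocks, we may assume $s$ and $r$ are coprime.

By semicontinuity, the vanishing in Lemma \ref{chainLemma} holds for general $\tau$. For general $\tau$ we also have $G_\tau\cong E_M|_Y\te P$ as in Proposition \ref{gluingProp}. Since $h^*P$ is trivial, we obtain a matrix $M$ of rank $s$ along $Y$ with
$$H^0(h^*E_M\te\Lambda)=0.$$

It remains to smooth the chain. Blow up $\P^1\times\mathbb A^1$ a total of $d-1$ times, each time at a general point of the newest component of the fiber over $0$. This gives a flat family $X\to\mathbb A^1$ with special fiber $T$ and all other fibers $\P^1$. Every line bundle on $T$ extends to $X$, because the pullback of $\OO_{\P^1}(1)$ and the bundles $\OO_X(T_1+\cdots+T_i)$ generate all multidegrees. Extend $\Lambda$ and $h^*\OO(1)$. As $H^1(h^*\OO(1))=0$, the $N+1$ sections defining $h$ extend over a neighborhood of $0\in\mathbb A^1$. After shrinking this neighborhood, they define a morphism to the open subset of $\P^N$ where $M$ has rank $s$. Its restriction $f$ to a general fiber has degree $d$, and satisfies \eqref{vanishing} by semicontinuity.
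\end{proof}

\begin{remark}
The existence halves of \cite[Theorems 1.4 and 1.6]{H13} follow at once. First, a general Steiner bundle $E$ of slope $\mu\in\Phi_N$ is semistable. Indeed, a saturated subsheaf $E'\subset E$ is a subbundle outside a locus of codimension at least $2$, which a general $f$ avoids, and then $f^*E'\subset\OO_{\P^1}(d\mu)^r$ forces $\mu(E')\leq\mu$.

Second, take $d=r$, write $S_e=H^0(\OO_{\P^1}(e))$, and let $V\subset S_r$ be the series defining $f$. Since $(f^*E_M)^\vee(s-1)$ has no sections, the transpose of $f^*M$ is an injection $S_{s-1}^{s+r}\to S_{s+r-1}^s$. For any subspace $W\subset S_{s-1}$ it carries $W^{s+r}$ into $(V\cdot W)^s$, so
$$s\dim(V\cdot W)\geq(s+r)\dim W.$$
This is the inequality on which the argument of \cite{H13} is built. The converses of these two statements are not needed for Theorem \ref{hilbThm}, and we do not reprove them.
\end{remark}

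\section{Divisor and curve classes on the Hilbert scheme}\label{hilbSection}

By Fogarty's theorems \cite{Fogarty1,Fogarty2}, $\P^{2[n]}$ is smooth, projective and irreducible, and $H$ and $\Delta/2$ form a basis of its Picard group. A curve class is \emph{moving} if an irreducible curve of that class passes through a general point. Such a class is nonnegative on every effective divisor. For example, fix $n-1$ points and let another run along a line which avoids them. This moving curve meets $H$ and misses $\Delta$, so $\Delta$ spans an edge of $\Eff\P^{2[n]}$.

\subsection{The divisor of a bundle}

A vector bundle $G$ on $\P^2$ determines a tautological bundle $G^{[n]}$ on $\P^{2[n]}$, whose fiber at $\Gamma$ is $H^0(G|_\Gamma)$. We use the standard formula
\begin{equation}\label{divClass}
c_1(G^{[n]})=c_1(G)H-\frac{\rk G}{2}\Delta;
\end{equation}
see for instance \cite{ABCH}. If $G$ has unique interpolation, then $D_G(n)$ is the zero scheme of the determinant of $H^0(G)\te\OO\to G^{[n]}$, so its class is \eqref{divClass}.

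\subsection{The curve of a pencil}\label{pencilSection}

Let $C\subset\P^2$ be a smooth curve of degree $d$ and genus $g=(d-1)(d-2)/2$. A pencil of sections of a line bundle $L$ of degree $n$ on $C$ gives a curve $\gamma:\P^1\to\P^{2[n]}$. Base points are allowed. The universal divisor $Z\subset C\times\P^1$ has a resolution
$$0\to L^{-1}\boxtimes\OO_{\P^1}(-1)\to\OO_{C\times\P^1}\to\OO_Z\to 0.$$
Tensoring with $G$, pushing forward to $\P^1$, and taking degrees gives
\begin{equation}\label{curveClass}
\gamma\cdot c_1(G^{[n]})=\chi(G|_C\te L^{-1})=d\,c_1(G)-(n+g-1)\rk G.
\end{equation}
In particular, $\gamma\cdot H=d$ and $\gamma\cdot\Delta=2(n+g-1)$.

The class $\gamma$ is moving whenever
\begin{equation}\label{range}
g<n\leq d(d+3)/2.
\end{equation}
Indeed, by the upper bound, $n$ general points of $C$ impose independent conditions on forms of degree $d$. Near this point of $\P^{2[n]}$ the spaces $H^0(\mathcal I_\Gamma(d))$ form a vector bundle. Smoothness is an open condition, so a general $\Gamma$ lies on a smooth curve of degree $d$. By the lower bound and Riemann--Roch, $\Gamma$ moves in a pencil on that curve.

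\section{Interpolation and the effective cone}\label{interpSection}

To pass from rational curves to interpolation, we place points at the nodes, as in \cite[Proposition 7.3]{H13}.

\begin{lemma}\label{interpLemma}
Let $G$ be a bundle of rank $\ell$ on $\P^2$, let $d\geq 1$, and let $n\geq g=(d-1)(d-2)/2$. Suppose that
$$h^0(G)\geq\ell n,\qquad H^0(G(-d))=0,\qquad f^*G\cong\OO_{\P^1}(n+g-1)^\ell$$
for a general map $f:\P^1\to\P^2$ of degree $d$. Then $G$ has unique interpolation for $n$ points.
\end{lemma}

\begin{proof}
A general $f$ is the normalization of a curve of degree $d$ with $g$ nodes. Let $\Gamma$ consist of the nodes and $n-g$ other points of this curve. A section of $G$ vanishing on $\Gamma$ pulls back to a section of $\OO_{\P^1}(n+g-1)^\ell$ vanishing at $n+g$ points. It therefore vanishes on the whole curve, and so comes from $H^0(G(-d))=0$. Thus $H^0(G)\to H^0(G|_\Gamma)\cong\C^{\ell n}$ is injective, hence bijective. Bijectivity is an open condition on $\Gamma$.
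\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbThm}]
In case (1) put $G=E$ and $d=r$, taking $kr\geq 2$. In case (2) put $G=F$ and $d=r+2$. Since $kd\geq 2$, the general matrix defining $G$ has maximal rank at every point of $\P^2$, and $G$ is a bundle of rank $kd$. We check the hypotheses of Lemma \ref{interpLemma}.

In case (1), we have $n-g=2r+s-1>0$ and $n+g-1=r^2-r+s$. The resolution gives $H^0(E(-r))=0$ and
$$h^0(E)=k(s+r)\binom{r+1}2-ks\binom r2=krn.$$
The twist $E(1-r)$ is a general Steiner bundle of slope $s/r\in\Phi_2$. By Theorem \ref{balancedThm}, every summand of $f^*E$ has degree $r(r-1)+s=n+g-1$.

In case (2), we have $n-g=s>0$ and $n+g-1=r^2+r+s-1$. The resolution gives $H^0(F(-r-2))=0$ and
$$h^0(F)\geq k(2r-s+3)\binom{r+2}2-k(r-s+1)\binom{r+3}2=k(r+2)n.$$
Now $F^\vee(r)$ is a general Steiner bundle of slope $(r-s+1)/(r+2)\in\Phi_2$. By Theorem \ref{balancedThm}, every summand of $f^*F$ has degree $r(r+2)-(r-s+1)=n+g-1$.

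In both cases, then, $G$ has unique interpolation for $n$ points, and $c_1(G)=k(n+g-1)$. By \eqref{divClass},
$$[D_G(n)]=k\left((n+g-1)H-\frac d2\Delta\right),$$
which is $kD$ in case (1) and $kD'$ in case (2). Since $g<n\leq r(r+3)/2$ and $r\leq d$, condition \eqref{range} holds, and pencils on smooth curves of degree $d$ give a moving class. By \eqref{curveClass}, this class is zero on $D_G(n)$ and positive on $\Delta$. Hence $D_G(n)$ spans the second edge of $\Eff\P^{2[n]}$.
\end{proof}

\end{document}
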